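\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sech}{sech}

\title{\bf Non-convergence of the relaxed Cahn--Hilliard\\ tumour growth model with degenerate mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We study a Cahn--Hilliard model for tumour growth with degenerate mobility, single-well potential and chemotaxis, together with its elliptic relaxation. As the relaxation parameter $\delta$ vanishes, relaxed solutions are known to approach weak solutions of the model along subsequences. We prove that the whole family need not converge. For the standard mobility and potential, and for every positive chemotactic sensitivity, we construct a $C^{1,1}$ tumour fraction and a bounded non-negative nutrient, both independent of $\delta$, for which the tumour mass in a fixed region at a fixed time oscillates indefinitely as $\delta\to0$. Thus the relaxation is not a selection principle: it produces different weak solutions from the same initial data.
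\end{abstract}

\section{Introduction}

In diffuse interface models of solid tumours, the volume fraction $\phi$ of cancer cells obeys a Cahn--Hilliard equation coupled with a nutrient $\sigma$. The thermodynamically consistent model of Hawkins-Daarud, van der Zee and Oden \cite{HZO} reads
\begin{equation}\label{limit}
\begin{aligned}
&\partial_t\phi-\dv(b(\phi)\nabla\mu)=P(\phi)(\sigma+\chi(1-\phi)-\mu),\\
&\mu=-\gamma\Delta\phi+\Psi'(\phi)-\chi\sigma,\\
&\partial_t\sigma-\Delta(\sigma-\chi\phi)=-P(\phi)(\sigma+\chi(1-\phi)-\mu),
\end{aligned}
\end{equation}
with no-flux boundary conditions. Here $\chi$ is the chemotactic sensitivity and $P$ is a proliferation function. The mechanics of cell aggregates suggests a degenerate mobility and a single-well potential \cite{AACGV}, typically
\begin{equation}\label{proto}
b(s)=s(1-s)^2,\qquad
\Psi(s)=-(1-s^*)\Big(\log(1-s)+\frac{s^2}2+s\Big)-\frac{s^3}3 .
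\end{equation}

To avoid the degenerate fourth-order operator, Perthame and Poulain \cite{PP} replaced the Cahn--Hilliard equation by a parabolic--elliptic system of second order, which admits structure-preserving discretisations \cite{BP}. Cavaterra, Fornoni, Grasselli and Perthame \cite{CFGP} extended this relaxation to \eqref{limit}. Given a splitting $\Psi=\Psi_++\Psi_-$ and $\delta>0$, their system is
\begin{equation}\label{relaxed}
\begin{aligned}
&\partial_t\phi-\dv\big(b(\phi)\nabla(\mu+\Psi_+'(\phi))\big)=R,
&&R=P(\phi)\big(\sigma+\chi(1-z)-\mu-\Psi_+'(\phi)\big),\\
&\mu-\delta\Delta\mu=-\gamma\Delta\phi+\Psi_-'(z)-\chi\sigma,
&&z=\phi-\tfrac\delta\gamma\mu,\\
&\partial_t\sigma-\Delta(\sigma-\chi z)=-R .
\end{aligned}
\end{equation}
They proved that weak solutions exist and that, as $\delta\to0$, a subsequence converges to a weak solution of \eqref{limit} in the sense of Elliott and Garcke \cite{EG}. The convergence results of \cite{PP}, and those of \cite{ES} for the nonlocal approximation, also hold along subsequences.

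If \eqref{relaxed} is to be used for prediction, more is needed: its output should stabilise when $\delta$ is decreased. This would follow from uniqueness for \eqref{limit}. Failing that, one may still hope that the relaxation singles out one weak solution, as vanishing viscosity does for scalar conservation laws. We show that neither is true. There are bounded non-negative data for which the solutions of \eqref{relaxed} have no limit (Theorem~\ref{main}), and two subsequences lead to two different weak solutions of \eqref{limit} (Theorem~\ref{second}). The constitutive functions are not tailored to the example, and \eqref{proto} is allowed.

Let us compare this with what is known. For non-degenerate mobility, uniqueness holds for the Cahn--Hilliard equation in two dimensions \cite{CGGG}; see also \cite{LRS} for weak--strong uniqueness in a model with chemotaxis. For degenerate mobility it is listed as an open problem in \cite{CGR}. The closest negative result concerns the thin-film equation. Beretta, Bertsch and Dal Passo \cite{BBD} obtained two weak solutions from two \emph{different} approximations, one of which prevents the support from expanding; see also \cite{CKV}. That ambiguity comes from leaving the contact angle unspecified, whereas the entropy estimate for \eqref{relaxed} forces a zero contact angle in the limit. Uniqueness under structural conditions at the contact points is proved in \cite{TC}. We are not aware of a published example in which one fixed regularisation of a degenerate Cahn--Hilliard model fails to converge.

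Such examples do exist for linear transport by a rough, prescribed, time-dependent field \cite{CCSp,DG,CCS}, following Depauw \cite{Dep}. From them we borrow the idea of a cascade of scales accumulating at $t=0$, whose outcome depends on the parity of the scale at which it is cut off. In our setting only the initial data can be chosen, and the cascade is driven by the degenerate fourth-order term. Our local estimates are relaxed counterparts of Bernis' inequalities \cite{Ber,Gru} and of the weighted energy method for thin films \cite{HS}.

The mechanism is as follows. The initial nutrient creates a potential landscape for the cells, made of infinitely many rescaled copies of one \emph{stage}. Each stage stores cells in a basin between a wide hill and a narrow one. At a prescribed time, nutrient diffusion erases the narrow hill and the cells slide towards the next stage. There they flood the wide hill from behind and form a siphon, which empties the next, much larger, basin before its own release time. Hence a stage emits cells exactly when the preceding one does not. The relaxation blurs the landscape at the length $\sqrt\delta$, and so decides at which stage this alternation begins.

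Section~\ref{results} states the assumptions and the results. The data are built in Section~\ref{data}, and Section~\ref{local} contains local estimates which are uniform in $\delta$. The two theorems are proved in Sections~\ref{proof1} and~\ref{proof2}. An interpolation lemma is deferred to the Appendix.

\section{Main results}\label{results}

We make the following assumptions.
\begin{enumerate}[label=\textbf{A\arabic*.}]
\item $\Omega=(-1,1)^d$ with $d\in\{1,2,3\}$, and $T,\gamma,\chi>0$.
\item $b$, $\Psi_\pm$ and $P$ satisfy the structural hypotheses A2, A4--A6 and A9 of \cite{CFGP}. In particular, $b\in C^1([0,1])$ vanishes exactly at $0$ and $1$, $\Psi_+\in C^2([0,1))$ is convex, $\Psi_-\in C^2(\R)$ has bounded second derivative, the functions $P$, $b\Psi_+''$, $P\Psi_+'$ are continuous on $[0,1]$, and $0\le P(s)\le Cs^2$.
\item $b'(0)>0$.
\end{enumerate}
These hold for \eqref{proto} with $s^*\in(0,0.7]$, the splitting of \cite{CFGP} and $P=P_0b^2$, $P_0\ge0$.

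Our data depend only on $x=x_1$. We consider solutions with the same property and regard them as functions on $(-1,1)$. We abbreviate $L^p(0,T;H^k)$ to $L^pH^k$.

\begin{definition}
A \emph{planar weak solution} of \eqref{relaxed} is a triple $(\phi,\mu,\sigma)$ of functions of $(x,t)$ with $0\le\phi\le1$ and
\[
\phi,\mu,\sigma\in L^2H^1,\qquad z\in L^\infty H^1\cap L^2H^2,\qquad \phi_t,z_t,\sigma_t\in L^2(H^1)^*,
\]
which attains the data $(\phi_0,\sigma_0)$ and satisfies \eqref{relaxed}, with no-flux conditions, against all test functions in $H^1(-1,1)$.
\end{definition}

This is the notion of \cite[Theorem~2.3]{CFGP}. That theorem and the convergence result \cite[Theorem~2.8]{CFGP} are stated for smooth domains in dimensions two and three, and their proofs apply unchanged on an interval. In particular, planar weak solutions exist for all small $\delta$. Our first result concerns every one of them.

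\begin{theorem}\label{main}
There is an absolute constant $A>0$ with the following property. Under {\bf A1--A3}, there exist data
\[
\phi_0\in C^{1,1}([-1,1]),\quad 0\le\phi_0\le\tfrac14,\qquad
\sigma_0\in L^\infty(-1,1),\quad 0\le\sigma_0\le\frac{A}{\chi\,b'(0)},
\]
an interval $B$ with $\int_B\phi_0>0$, a time $\bar t\in(0,T)$ and a geometric sequence $\delta_k\to0$ such that every planar weak solution of \eqref{relaxed} with $\delta\in[\delta_k/2,\delta_k]$ satisfies
\begin{equation}\label{osc}
\int_B\phi_\delta(\bar t)\le\frac14\int_B\phi_0\quad\text{if $k$ is even},\qquad
\int_B\phi_\delta(\bar t)\ge\frac34\int_B\phi_0\quad\text{if $k$ is odd}.
\end{equation}
\end{theorem}

\begin{theorem}\label{second}
For these data, no family $(\phi_\delta)_{\delta>0}$ of planar weak solutions converges as $\delta\to0$, even in the sense of distributions. Problem \eqref{limit} has two different weak solutions, in the sense of \cite[Definition~2.7]{CFGP}, each of which is a limit of relaxed solutions with the fixed data $(\phi_0,\sigma_0)$.
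\end{theorem}

\begin{remark}
If $\chi b'(0)\ge A$, the initial nutrient takes values in $[0,1]$. It is locally Lipschitz outside $\{x=0\}$ and discontinuous there. This discontinuity and the condition $\chi>0$ are both used in the proof. We make no claim for $\chi=0$ or for smooth $\sigma_0$.
\end{remark}

\section{Initial data and rescaled solutions}\label{data}

\textsc{Parameters.}
Let $\lambda$ be large, and set $m=\lambda^4$ and $l=\lambda^{10}$. The five numbers
\[
1/\eps\ll N\ll g\ll L\ll1/\nu
\]
are fixed powers of $\lambda$. The first exponent is sufficiently large, and each of the others is sufficiently large in terms of the preceding ones. After them we choose $\lambda$, and finally a very negative integer $j_*$. Only $j_*$ depends on the quantities in {\bf A1--A3}.

Unless stated otherwise, $C,c>0$ and the constants in $\lesssim$ are absolute, while $\lambda^{O(1)}$ is a power which may depend on the five exponents. Decreasing $c$, a bound $O(\eps^c)$ absorbs factors $\lambda^C$, a bound $O(L^{-c})$ absorbs factors $g^C$, and so on.

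\textsc{The landscape.}
Fix an even $H\in C^\infty(\R)$ supported in $[-4,4]$ with $H'<0$ on $(0,4)$. Put
\[
\Gamma(y)=5\min(y_+,1)-K(1-|y|)_++H(y-30),\qquad K=8\Big(176+\int H\Big),
\]
so that
\begin{equation}\label{Gamma}
\int_{-\infty}^{a}\Gamma\le-1\qquad\text{for }-\tfrac12\le a\le35 .
\end{equation}
Let $r_0=L$, $f_0=L+N$, $x_0=f_0+21\eps+g$, and write $y=x-r_0+30$. We define a continuous function $V_0$ on consecutive intervals as follows.
\begin{itemize}
\item For $-l\le y\le35$, $V_0=-3+\max(-y,0)/l+\Gamma(y)$. This is a ramp, followed by a well at $y=0$ and by a hill at $r_0$, called the \emph{rim}.
\item Up to $x=f_0+20\eps$, $V_0=2+H((x-f_0)/\eps)$. This is the flat \emph{basin}, closed by a narrow hill at $f_0$, called the \emph{fuse}.
\item Then $V_0$ is affine on three intervals. It falls from $2$ to $1$ over a length $\eps$ (the \emph{cliff}), from $1$ to $-1$ on $[x_0-g,x_0+g]$ (the \emph{first ramp}), and from $-1$ to $-2$ up to $x=\lambda(L-30-l)$ (the \emph{long ramp}).
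\end{itemize}
This is stage $0$. We extend $V_0$ by $V_0(\lambda x)=V_0(-x)=V_0(x)$, and set
\[
(r_j,f_j,x_j)=\lambda^j(r_0,f_0,x_0),\qquad m_j=\lambda^{3j}m,\qquad t_j=\lambda^{2j-1}\eps^2\qquad(j\in\mathbb Z).
\]
Fix $0\le\psi\in C_c^\infty(\frac14,\frac34)$ with $\int\psi=1$. Let $u^0(x)=\frac mN\psi(\frac{x-r_0}N)$ and $h=(\nu\gamma b'(0))^{-1}$. The data are
\begin{equation}\label{datum}
\phi_0(x)=h\sum_{j\le j_*}\lambda^{2j}u^0(\lambda^{-j}x),\qquad
\sigma_0=\frac{\gamma h}{\chi}\,(\max V_0-V_0).
\end{equation}
They have the regularity and the bounds stated in Theorem~\ref{main}, with $A=\nu^{-1}\operatorname{osc}V_0$.

From now on, $(\phi,\mu,\sigma)$ is a planar weak solution with these data, and
\begin{equation}\label{delta}
t_n/2\le\delta\le t_n\le\lambda^{6j_*}\qquad\text{for some integer }n<j_* .
\end{equation}
We extend it to $\R$ by even reflections at $\pm1$. We set $T_*=t_{j_*+4}<T$ and $\tilde\sigma=\sigma-e^{t\partial_x^2}\sigma_0$. We also write $G(x)=(2\sqrt\delta)^{-1}e^{-|x|/\sqrt\delta}$ for the kernel of $(1-\delta\partial_x^2)^{-1}$.

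\begin{lemma}\label{global}
Let $\lambda$ be fixed and $j_*\to-\infty$. Uniformly in $\delta$ and $t\le T_*$, the functions $z$ and $\tilde\sigma$ are bounded in $H^1(-1,1)$, $\|\phi\|_\infty\to0$, and eventually $\int_{-1}^1\phi\le2hm_{j_*}$.
\end{lemma}

\begin{proof}
Here constants may depend on $\lambda$ and on {\bf A1--A3}. We have
\begin{equation}\label{two}
\tilde\sigma_t-\tilde\sigma_{xx}=-\chi z_{xx}-R,\qquad
\phi_t=\Big(b(\phi)\Big[\big(\tfrac\gamma\delta+\Psi_+''(\phi)\big)\phi_x-\tfrac\gamma\delta z_x\Big]\Big)_x+R .
\end{equation}
For fixed $\delta$, the first equation shows that $\sigma$ is bounded. Then so are $\mu=\gamma(\phi-z)/\delta$, $R$ and $z_{xx}$. Testing the second equation with $(\phi-k-C_\delta t)_+$ shows that $\|\phi(t)\|_\infty$ grows at most at the rate $C_\delta$. It therefore suffices to argue on a time interval where $\phi\le\frac12$.

On such an interval, the energy and entropy computations of \cite[Sections~3 and~4]{CFGP} apply to the solution itself. Indeed $\mu+\Psi_+'(\phi)\in L^2H^1$, and for the entropy $\eta$, $\eta''=1/b$, one tests with $\eta'(\phi+\kappa)$ and lets $\kappa\to0$. Since the data are bounded in $H^1\times L^2$, we get
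\begin{equation}\label{bounds}
\|z\|_{L^\infty H^1\cap L^2H^2}+\sqrt\delta\,\|\mu\|_{L^\infty L^2}+\|\mu\|_{L^2L^2}+\|R\|_{L^2L^2}+\|\phi_t\|_{L^2(H^1)^*}\le C .
\end{equation}
By \eqref{two}, $\tilde\sigma$ is bounded in $L^\infty H^1$.

Let $M=\sup_t\int_{-1}^1\phi$. Then $M\le\int\phi_0+C\sqrt{T_*}\to0$, hence $z\to0$ in $L^1$ and, by \eqref{bounds}, uniformly. As $z=G*(\phi+O(\delta))$, we find that $\kappa:=\|G*\phi\|_\infty+\delta\to0$ and $|z_x|\le C\kappa/\sqrt\delta$. In the variables $(x/\sqrt\delta,t/\delta^2)$, the second equation in \eqref{two} becomes
\[
\phi_t=\big(b(\phi)(\gamma+\delta\Psi_+''(\phi))\phi_x+O(\kappa)\big)_x+O(\kappa),
\]
and $\phi$ has mass $O(\kappa)$ on unit intervals. For fixed $k>0$ this equation is uniformly parabolic on $\{\phi\ge k\}$, and eventually $\phi_0\le k$. De Giorgi's local maximum principle \cite[Chapter~III, \S8]{LSU}, applied to levels above $k$, yields $\phi\le k+C_k\sqrt\kappa$. Thus $\|\phi\|_\infty\to0$.

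Finally, $|R|\le C\phi^2(1+|\mu|)$, and $\|\phi\|_2\le C(M+\sqrt\delta)^{2/3}$ by Nash's inequality for $z$. Hence
$M\le\int\phi_0+o(1)\lambda^{j_*}(M+\lambda^{3j_*})^{2/3}$, which gives the last claim.
\end{proof}

\textsc{The rescaled equation.}
For a bounded function $W$ write $\widehat W=G*e^{t\partial_x^2}W$. Let $V=\widehat{V_0}$, where $V_0|_{(-1,1)}$ is extended by reflection. With primes denoting $x$-derivatives, define
\[
u=\phi/h,\qquad w=G*u,\qquad p=V-w'',\qquad e=\tfrac12(w'^2+\delta w''^2),\qquad \Pi=ww''-e .
\]
Since $u=w-\delta w''\ge0$ and $\sqrt\delta\,|w'|\le w$, we have
\begin{equation}\label{Pi}
\Pi'=uw'''=uV'-up',\qquad 2\Pi=(w+u)w''-w'^2\ge-u^2/\delta .
\end{equation}

To work \emph{in the units of stage $j$} means to replace $u$ by $\lambda^{-2j}u(\lambda^jx,\lambda^{2j}t)$ and $\delta$ by $\lambda^{-2j}\delta$. Stage $j$ then becomes stage $0$. Let $n-1\le j\le j_*+2$, so that $\delta\le t_1$ in these units. By Lemma~\ref{global} and $u'=w'-\delta w'''$,
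\begin{equation}\label{eq}
\nu u_t+J'=S,\qquad J=-up'+J_{\rm err},
\end{equation}
where
\[
|J_{\rm err}|\le\kappa u(|w'''|+|w'|+|V'|)+u\,G*F_0,\qquad |S|\le\kappa u(1+|w''|).
\]
Here $F_0$ is the rescaling of a multiple of $|(\Psi_-'(z)-\chi\tilde\sigma)_x|$, and its $L^2$ norm over a period is $O(\lambda^{j/2})$. Both this norm and $\kappa$ tend to $0$ as $j_*\to-\infty$, uniformly in $j$, $\delta$ and $t$.

For a weight $\omega$ and a Lipschitz function $U(x,t)$, both decaying exponentially, one has $\ddt\int\omega e=-\int\omega w''u_t-\int\omega'w'w_t$. Therefore
\begin{equation}\label{identity}
\begin{split}
\nu\ddt\int(\omega e+Uu)={}&\int J\big[U'-(\omega w'')'-G*(\omega'w')'\big]+\nu\int U_tu\\
&+\int S\big[U-\omega w''-G*(\omega'w')\big].
\end{split}
\end{equation}
This is legitimate because $\delta>0$ and, locally, $u\in L^2H^1$ and $u_t\in L^2H^{-1}$.

We write $D_\omega=\int\omega up'^2$. The letter $\rho$ always denotes a weight $\sech((x-\bar x)/\ell)$, with \emph{centre} $\bar x$ and \emph{scale} $\ell\ge100\sqrt\delta$. For such a weight, set
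\begin{equation}\label{XY}
X_\rho=\int\rho uw'''^2,\quad
Y_\rho=\ell^{-9}\int\rho\,\big(e^{-4|\cdot|/\ell}*u\big)^3,\quad
\Theta_\rho=Y_\rho^{1/15}(X_\rho+Y_\rho)^{14/15}.
\end{equation}
By Lemma~\ref{interp}, $\Theta_\rho$ controls the terms of \eqref{identity} in which the weight is differentiated.

Consider the following property, in the original units:
\[
(M_j)\qquad \int_{-f_j}^{f_j}u\le2m_j\quad\text{for }t\le\min(t_j,T_*).
\]
It holds for $j\ge j_*$ by Lemma~\ref{global}. Let $\rho_*=\sech(x/L^2)$.

\begin{lemma}\label{apriori}
Let $n-1\le j\le j_*+2$, and assume $(M_i)$ for all $i\ge j+2$. In the units of stage $j$, on $[0,t_2]$,
\[
\sup_t\int\rho_*(e+w^2)+\sup_t\sqrt t\int\rho_*uV'^2+\int_0^{t_2}(X_{\rho_*}+Y_{\rho_*})\,\mathrm dt\le\lambda^{O(1)} .
\]
If $\omega,\omega',\omega'',U,U'$ are bounded by $\lambda^{O(1)}\rho_*$, then the contribution of $J_{\rm err}$ and $S$ to \eqref{identity} tends to zero in $L^1(0,t_2)$ as $j_*\to-\infty$, uniformly in $j$ and $\delta$.
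\end{lemma}

\begin{proof}
The hypothesis gives $\int_{-r}^ru\le\lambda^{O(1)}(1+r^3)$, hence $Y_{\rho_*}\le\lambda^{O(1)}$. Take $\omega=\rho$ and $U=0$ in \eqref{identity}. Apart from the terms containing $J_{\rm err}$ and $S$, \eqref{I1} and Young's inequality give
\begin{equation}\label{crude}
\nu\ddt\int\rho e+\tfrac12X_\rho\lesssim Y_\rho+\int\rho uV'^2 .
\end{equation}
Let $\rho=\rho_*$. Since $V_0$ is bounded and $|V_0'|\le\lambda^{O(1)}/|x|$, estimates \eqref{I3} and \eqref{I1} bound the last integral by
\[
\lambda^{O(1)}t^{-1/2}(\sup\rho w^3)^{1/3}\le cX_\rho+\lambda^{O(1)}t^{-3/4},
\]
with $c$ as small as we wish. By the same estimates, the terms containing $J_{\rm err}$ and $S$ are $o(1)(X_\rho+t^{-3/4})$. We integrate in time. The bounds on $\int\rho_*e$ and on the mass then control $\int\rho_*w^2$ and $\sup\rho_*w^3$, up to enlarging the scale of the weight, and all the claims follow.
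\end{proof}

\textsc{Negligible terms.}
We call a quantity \emph{negligible}, and write $\approx0$, if it is smaller than any prescribed negative power of $\lambda$ once $\lambda$, and then $-j_*$, are large. For terms involving derivatives of $u$, $w$ or $V$ this is meant in $L^1(\mathrm dt)$. Such terms are pointwise negligible outside a set of times of negligible measure, which we always discard. Since $\nu^{-1}=\lambda^{O(1)}$, this has a negligible effect in \eqref{identity}. \emph{In Sections~\ref{local} and~\ref{proof1}, negligible terms are omitted from the inequalities.} They have three sources.
\begin{enumerate}[(i)]
\item The errors $J_{\rm err}$ and $S$. Thus we compute with $J=-up'$ and $S=0$.
\item The tails of a weight $\rho$ outside its \emph{window} $\{|x-\bar x|\le\lambda^{1/10}\ell\}$, or outside half of it. These are negligible by Lemma~\ref{apriori}, since all the weights below satisfy $\rho^{1/2}\lesssim\rho_*$.
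\item The tails of the kernels. If $V_0$ agrees with a bounded function $W$ within distance $a\ge\lambda^{-O(1)}$ of $x$, and $t+\delta\lesssim a^2/\lambda$, then $V-\widehat W$ and its derivatives are negligible at $x$.
\end{enumerate}
The properties passed from one stage to the next will be inequalities with non-negligible margins, so these errors do not accumulate.

\section{Local estimates}\label{local}

Throughout this section we are in the setting of Lemma~\ref{apriori}. Let $\theta(x)=(1+e^{-x})^{-1}$. We localise with products
\[
\omega(x)=\theta\Big(\frac{x-\bar x_1}{\ell_1}\Big)\,\theta\Big(\frac{\bar x_2-x}{\ell_2}\Big),
\]
and say that $\omega$ has \emph{cuts} at $\bar x_1<\bar x_2$. The associated weights $\rho_1,\rho_2$ will have disjoint windows, so that $D_{\rho_i}\lesssim D_\omega$. If $U'=\omega W'$ and $\int\omega u|W'-V'|^2\approx0$, then \eqref{identity} and \eqref{I1} give
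\begin{equation}\label{energy}
\nu\ddt\int(\omega e+Uu)\le-\tfrac34D_\omega+C\sum_{i=1}^2(D_{\rho_i}\Theta_{\rho_i})^{1/2}+\nu\int U_tu .
\end{equation}
Multiplying the first identity in \eqref{Pi} by $(x-\bar x_1)\omega$ and integrating by parts gives the virial inequality
\begin{equation}\label{virial}
\int\omega e\le\int(x-\bar x_1)\,\omega u\,(V'-p')+\int|\omega'|\big(|x-\bar x_1||\Pi|+w|w'|\big).
\end{equation}

The first lemma shows that a cut placed on a slope costs only a small fraction of the dissipation.

\begin{lemma}\label{ramp}
Suppose that, in the window of $\rho$, $V'$ has constant sign, $s\le|V'|\le Cs$, and the mass of $u$ is at most $\beta s\ell^4$, where $\beta\le\lambda^{-1/20}$ and $s^{\pm1},\ell^{\pm1}\le\lambda^{O(1)}$. Then
\[
s^2\int\rho u\lesssim D_\rho,\qquad
\Theta_\rho+\frac s\ell\int\rho\,(|\Pi|+e+\ell^{-2}w^2)\lesssim\beta^cD_\rho .
\]
\end{lemma}

\begin{proof}
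Set $Z=s^2\int\rho u$. Then $X_\rho\lesssim D_\rho+Z$ and $Y_\rho\lesssim\beta^2Z$. By \eqref{XY} and \eqref{I2}, the left-hand side of the second claim is at most $C\beta^c(D_\rho+Z)$. By \eqref{Pi}, $\int\rho uV'=\int\rho up'-\int\rho'\Pi$. Hence $Z\lesssim(ZD_\rho)^{1/2}+\beta^c(D_\rho+Z)$, and so $Z\lesssim D_\rho$.
\end{proof}

Next we consider a rim or a fuse of width $\varsigma$. Its \emph{own units} are obtained by moving the crest to $0$, placing the basin on the right, and replacing $(x,t,\delta,u)$ by $(x/\varsigma,t/\varsigma^2,\delta/\varsigma^2,u/\varsigma^2)$. This leaves \eqref{eq} invariant. We say that the hill is \emph{dry} on a time interval if, in its own units,
\[
\sup_t\int_{-1}^1u\approx0,\qquad\int\!\!\int_{-1}^1up'^2\,\mathrm dx\,\mathrm dt\approx0 .
\]
In that case $\int\rho u$, $D_\rho$ and $\Theta_\rho$ are negligible for the weight with centre $0$ and scale $\lambda^{-1/10}$. Consequently a cut with this scale at a dry crest produces only negligible terms, even if $U$ is cut off there as well. In particular, the mass between two dry crests is constant up to a negligible error.

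\begin{lemma}\label{wall}
Consider a rim or a fuse of stage $0$, or its mirror image, on a time interval starting at $0$. Suppose that the adjacent basin contains a mass at most $2m_1$. Suppose also that, in the units of the hill, $t+\delta\le2/\lambda$ and $\int_{-10}^0u\le\lambda^{-1/2}$. Then the hill is dry on that interval.
\end{lemma}

\begin{proof}
We use the units of the hill. Put $N'=N/(2\varsigma)$ and $m'=2m_1/\varsigma^3$, where $\varsigma\in\{1,\eps\}$. On $(-10,N')$ we have $V-2-\widehat H\approx0$. The function $\widehat H$ is even, non-negative, non-increasing in $|x|$ and close to $H$ in $C^1$, and $|\widehat H_t|+|\widehat H_t'|\le C$. By continuity in time, we may assume that $\int_0^{10}u\le\lambda^{-1/2}$, provided that we improve this bound.

\textsc{The crest.}
Let $\omega$ have cuts at $\pm2$ with scale $\lambda^{-1/10}$, and let $U=\int_{-\infty}^x\omega\widehat H'$. Then $U$ is even and non-negative, $U\ge c$ on $[-1,1]$, and $|U_t|\lesssim U$ up to negligible tails. Lemma~\ref{ramp} applies at both cuts, with $s\simeq1$ and $\beta\lesssim\lambda^{-1/10}$. By \eqref{energy}, $E=\int(\omega e+Uu)$ satisfies
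\[
\ddt E+\frac1{2\nu}D_\omega\le CE .
\]
Since $E(0)\approx0$, the hill is dry.

\textsc{The basin.}
Now let $\omega$ have one cut at the dry crest, and one at $N'/2$ with scale $\ell=N'/\lambda$. Put $E=\int\omega(e+\widehat Hu)$. At the second cut, $X_{\rho_2}\lesssim D_\omega$ and $Y_{\rho_2}\lesssim m'^3\ell^{-8}$. Since $\nu m'\le m'^3\ell^{-8}$, inequality \eqref{energy} yields
\[
\nu\ddt E\le-\tfrac12D_\omega+Cm'^3\ell^{-8}.
\]
Thus $E$ can increase only at times when $D_\omega\lesssim m'^3\ell^{-8}$. At such times, \eqref{virial}, \eqref{I2} and $x\widehat H'\le0$ give
\[
\int\omega e\lesssim N'(m'D_\omega)^{1/2}+\lambda\ell\,(m'\Theta_{\rho_2})^{1/2}\lesssim\lambda^4m'^2N'^{-3}=:\alpha .
\]
Because the crest is dry, $\int_0^{10}u\lesssim\sup_{(0,11)}w\lesssim(\int\omega e)^{1/2}$. Hence $E\lesssim\alpha^{1/2}$ at those times. The same bound holds initially, and therefore always. It follows that $\int_0^{10}u\lesssim\alpha^{1/4}=O(N^{-c})$, which is the required improvement.
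\end{proof}

\begin{proposition}\label{confine}
For $n\le j\le j_*+2$, property $(M_j)$ holds. Moreover, up to time $t_j$, the hills at $\pm f_j$ and $\pm r_{j+1}$ are dry, and the mass in $\{f_j<|x|<r_{j+1}\}$ is negligible in the units of stage $j$.
\end{proposition}

\begin{proof}
We argue by downward induction, in the units of stage $j$, where $\delta\le t_0$. The mass in $\{f_0<|x|<r_1\}$ vanishes initially. As long as it stays below $\eps^4$ and $t\le t_0$, Lemma~\ref{wall} applies to the four hills, thanks to $(M_{j+1})$. They are therefore dry, and this mass stays negligible. The mass in $(-f_0,f_0)$ then stays close to its initial value, which is at most $m/(1-\lambda^{-3})$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof1}

\textsc{The energy of a stage.}
Let $n-1\le j\le j_*$, and work in the units of stage $j$. From now on, $\omega$ has cuts at $x_{-1}$ and $x_0$, with scales $g/\lambda^2$ and $g/\lambda$. Both cuts lie on first ramps, at the level $V_0=0$. Let $W$ agree with $V_0$ on $[x_{-1}-g/\lambda,\,x_0+g]$ and be continued by constants. Set
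\[
U=\int_{-\infty}^x\omega\,\big(\widehat W'-k(t)\big),\qquad\F=\int(\omega e+Uu),
\]
where $k(t)$ is chosen so that $U(+\infty)=0$. Since $\theta'$ is even and $W$ is affine near the cuts, $k$ and $\dot k$ are negligible. Up to negligible terms, $U=V$ between the two windows, $U_t=\omega\widehat W_t$, and
\begin{equation}\label{U}
U\ge-3\omega-C\mathbf 1_{\{|y|\le2\}}\quad\text{for }y\le2,\qquad U\ge0\quad\text{for }y\ge2 .
\end{equation}
Moreover $\F(0)\le2m+1$.

For $t\le t_2$, the mass involved is at most $2m_2=2\lambda^{10}$. Hence Lemma~\ref{ramp} applies at both cuts with $\beta=O(g^{-c})$. As $W$ has total variation at most $C$,
\[
\Big|\int U_tu\Big|\le\int w\,|\partial_te^{t\partial_x^2}W|\lesssim t^{-1/2}\Big(m_2+\Big(\int\omega e\Big)^{1/2}\Big).
\]
Since $\int\omega e\le\F+Cm_2$ and $t_2=O(\eps)$, inequality \eqref{energy} gives
\begin{equation}\label{F}
\F(t)+\frac1{2\nu}\int_{t'}^tD_\omega\le\F(t')+1\quad(0\le t'\le t\le t_2),\qquad
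\frac1\nu\int_0^{t_2}D_\omega\lesssim\lambda^{10}.
\end{equation}
As long as the rim at $r_0$ is dry, the same argument applies with the left cut moved to $r_0$.

We now introduce two properties, stated in the units of stage $j$:
\begin{align*}
(Q_j)&\qquad\int_{r_0-10}^{r_0}u\le\lambda^{-1/2}\quad\text{for all }t\le t_1,\\
(S_j)&\qquad\int\omega u\ge m+\tfrac34\lambda\quad\text{at some time }t\le\tfrac34t_0 .
\end{align*}
By Lemma~\ref{wall}, $(Q_j)$ implies that the rim of stage $j$ is dry until $t_{j+1}$. Property $(S_j)$ says that stage $j$ has received most of the content of the preceding basin, whose mass is $m_{-1}=\lambda$.

\begin{proposition}[Release]\label{release}
Property $(S_n)$ holds. For $n\le j<j_*$, $(Q_j)$ implies $(S_{j+1})$.
\end{proposition}

\begin{proof}
We use the units of stage $j$, with $j=n-1$ for the first claim. Let $I=[0,\nu\sqrt L]$ in the first case, and $I=t_1/2+[0,\nu\sqrt L]$ in the second.

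\textsc{The rim is dry until the end of $I$.}
In the second case this follows from $(Q_j)$. In the first case, apply \eqref{crude} with centre $L/2$ and scale $L/\lambda$. The window lies on the long ramp which leads to the rim, and is initially empty. We obtain $\nu^{-1}\int_ID_\rho\le\lambda^C\sqrt L$. The mass which crosses a cut at $L/2$ during $I$ is thus at most
\[
\frac{C\lambda}{\nu L}\int_I\Big(D_\rho\int\rho u\Big)^{1/2}\le\lambda^CL^{-1/2}.
\]
As $(L/2,r_0)$ is initially empty, Lemma~\ref{wall} and continuity in time show that the rim stays dry.

\textsc{The fuse has disappeared on $I$.}
In units of $\eps$ around $f_0$, the fuse and the cliff contribute $Z=H'-\mathbf 1_{[20,21]}$ to $V_0'$. In the first case $\delta\ge\lambda/2$ in these units. Then $G*Z\le\delta^{-1/2}G*H-G*\mathbf 1_{[20,21]}\le0$ everywhere. In the second case $t\ge\lambda/2$. The same comparison for the Gaussian kernel gives $e^{t\partial_x^2}Z\le0$ for $|x|\le t^{3/4}$, and this function is negligible elsewhere. In both cases $\widehat Z_+\approx0$. Hence, up to negligible terms, $V'\le0$ on $(r_0,x_0+g)$ during $I$.

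\textsc{The basin empties.}
Let $\tilde\omega$ be $\omega$ with its left cut moved to $r_0$. By \eqref{F}, $D_{\tilde\omega}=O(L^{-c})$ at some time in $I$. At that time, \eqref{virial} and Lemma~\ref{ramp} give $\int\tilde\omega e=O(L^{-c})$. The crest is dry, so $w=O(L^{-c})$ on $(r_0,x_0)$. Using Lemma~\ref{ramp} for $x>x_0$, we get $\int\tilde\omega u=O(L^{-c})$.

The mass between the dry crests $r_0$ and $f_1$ equals $m+m_1$. Since $\theta(x)+\theta(-x)=1$, all of it except $O(L^{-c})$ is counted by the weight $\omega(\cdot/\lambda)$ of the next stage. After rescaling, this is $(S_{j+1})$.
\end{proof}

\begin{proposition}[Siphon]\label{siphon}
Let $n\le j\le j_*$ and assume $(S_j)$. Then $(Q_{j+1})$ holds, and the mass of $u$ in $(r_j,f_j)$ at time $t_j$ is at most $m_j/4$.
\end{proposition}

\begin{proof}
We use the units of stage $j$, and set $M_-=\int_{y<2}\omega u$ and $M_+=\int_{y>2}\omega u$. In Steps 1--4 we have $t\le t_0$. By Proposition~\ref{confine}, the fuse is then dry, the mass in $(-f_0,f_0)$ is at most $2m$, and the mass in $(f_0,r_1)$ is negligible.

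\textsc{Step 1: the incoming mass stays behind the rim.}
At the left cut, $V'<0$ and $s\ell\simeq1/\lambda$. Since $J=\Pi'-uV'$, Lemma~\ref{ramp} gives
\[
\nu\ddt\int\omega u=\int\omega'J\ge-C\ell^{-2}\int\rho_1|\Pi|\ge-O(g^{-c})D_\omega .
\]
By \eqref{F} and $(S_j)$, $M_-+M_+\ge m+\lambda/2$ on $[\frac34t_0,t_0]$. As $U\ge2$ from $y=2$ up to the fuse, we also have $2M_+-CM_-\le\F\le2m+2$. Hence
\begin{equation}\label{valley}
M_-\ge c\lambda\qquad\text{on }[\tfrac34t_0,t_0].
\end{equation}

\textsc{Step 2: an almost stationary time.}
By \eqref{F}, there is $t^*\in[\frac34t_0,t_0]$ with $D_\omega=O(\nu^c)$. We fix this time until the end of Step 4, and use $y$ as the variable.

Lemma~\ref{ramp} applies at $x_{-1}$, and also at $y=-l/2$ with scale $l/\lambda$. Near each of these points the mass is $O(\nu^c)$, and $\Pi=O(\nu^c)$ somewhere. Between them $V'\le-c/L$, so integrating $\Pi'=uV'-up'$ shows that the mass there is $O(\nu^c)$. By Lemmas~\ref{ramp} and~\ref{interp}, the region $y\le-l/2$ contributes $O(\nu^c)$ to $M_-$ and to $\F$, and $w(-l/2)=O(\nu^c)$.

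Let $\mathcal I=[-l/2,l]$. On a unit neighbourhood of $\mathcal I$ we have $\int uw'''^2\le\lambda^C$ and, by \eqref{I4}, $\|w\|_{H^2}\le\lambda^C$. Thus $u-w=-\delta w''$ is $O(\eps)$ in $L^2$, while $(u^{3/2})'=\frac32\sqrt u\,(w'-\delta w''')$ is bounded by $\lambda^C$ in $L^2$. By interpolation, there is a level $\tau=\eps^{c}$, with $\delta\ll\tau$, such that $|u-w|\le\tau/2$ on $\mathcal I$. Since $w\ge0$ and $w'$ is H\"older continuous, $w'=O(\eps^c)$ wherever $w=O(\eps^c)$.

Let $(a,a')$ be a component of $\{w>\tau\}$ in the interior of $\mathcal I$. There $u\ge\tau/2$, so $p$ equals a constant $\bar p$ up to $O(\nu^c)$. Therefore
\begin{equation}\label{ode}
w''=V_0-\bar p+O(\eps^c)\quad\text{on }(a,a'),\qquad |w|+|w'|=O(\eps^c)\quad\text{at $a$, and at $a'$ if $a'<l$}.
\end{equation}
If $a'<l$, multiplication by $y-\frac{a+a'}2$ gives
\begin{equation}\label{moment}
\int_a^{a'}\Big(y-\frac{a+a'}2\Big)V_0\,\mathrm dy=O(\eps^c).
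\end{equation}

\textsc{Step 3: one component covers the rim.}
Consider the components with $a<2$. On each of them the oscillation of $w''$ is at most $C$. Moreover, either $\int_a^{a'}w''=O(\eps^c)$, or $a'=l$ and the mass bound forces $\min w''\le1$. Hence $w(y)\lesssim(1+y-a)^2$, and $w''\le C$ if $a'-a\ge1$.

If $a'\le-\frac12$, then $V_0'\le-1/l$ on the component. By \eqref{moment} its length is $O(\eps^c)$, and so is $w$ on it. If $-\frac12\le a'\le35$, the non-increasing part $-3+\max(-y,0)/l$ of $V_0$ contributes a non-positive amount to \eqref{moment}. By \eqref{Gamma}, when $a\le-1$, the function $\Gamma$ contributes at most $-\frac12(a'-a)+C$. Thus $a\ge-C$.

It follows that the components with $a'\le35$ or $a\ge-2$, together with $\{w\le\tau\}$, contribute at most $C$ to $M_-$. By \eqref{valley}, there is a component with $a<-2$ and $a'>35$, which we now fix.

Testing \eqref{ode} with the derivative of a bump function on $(a,-1)$ gives $|a|/l\lesssim m|a|^{-3}+O(\eps^c)$. Hence $|a|\lesssim\lambda^{7/2}$. Since $w(a+1)\ge w(a)$ and $V_0$ decreases on $(a,a+1)$, \eqref{ode} also gives
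\begin{equation}\label{pbar}
\bar p\le V_0(a)+O(\eps^c)\le-3+C\lambda^{-13/2}.
\end{equation}
In particular, $w'\ge-C$ on $(a,35]$.

\textsc{Step 4: the basin is empty.}
Let $\tau'=\nu^c$, with $c$ so small that $lD_\omega\ll\tau'$. Move to the right from $y=35$. As long as $u\ge\tau'$ and $y\le l$, we have $p=\bar p+o(1)$, hence $4\le w''\le C$. By the mass bound, we reach a point $y_1<l/2$ with $u(y_1)=\tau'$. There $w\le\tau'+C\delta<\tau$, so convexity gives $w'(35)<0$.

We claim that $\Pi(y_1)\ge-O(\nu^c)$. If $\delta\ge\tau'$, this is the inequality in \eqref{Pi}. If $\delta\le\tau'$, then $w(y_1)\lesssim\tau'$, hence $w'(y_1)=O(\nu^c)$, and $2\Pi\ge-w'^2$ at $y_1$.

Up to $O(\nu^c)$, the function $\Pi$ is constant on $(35,l)$ and non-decreasing from $y=35$ to the crest of the fuse, by \eqref{Pi}. At some point just before the dry crest, $\Pi$, $w$ and $w'$ are negligible. Therefore $\Pi=O(\nu^c)$ from $y=35$ up to that point.

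At $y=35$, \eqref{Pi} now gives $w'^2\ge3w$. As $-C\le w'(35)<0$, we get $w(35)\le C$ and $(\log w)'(35)\le-c$. Also, \eqref{Pi} implies $(\log w)''\le2|\Pi|/w^2$. Hence $w$ decreases exponentially, at a rate at least $c$, until it reaches a level $O(\nu^c)$. From there up to the fuse, the identity
\[
\int\big(\tfrac32w'^2+\tfrac\delta2w''^2\big)=[ww']-\int\Pi
\]
shows that $\int e$ and $w$ are $O(\nu^c)$. Since $w'\ge-C$, we also have $w\le C$ on $[-2,35]$. We conclude that $M_+\le C$, and so $M_-\ge m+\lambda/2-C$.

On the component which covers the rim, \eqref{ode} and \eqref{pbar} give $\int w'^2=\int(\bar p-V_0)w+O(\eps^c)\le C$. On the rest of $\mathcal I$ we have $w'=O(\eps^c)$, and $\delta\int_{\mathcal I}w''^2=O(\eps)$. Beyond the fuse, $\int\omega e$ is negligible by \eqref{I2}. Finally, all the mass counted by $M_-$, except at most $C$, lies in $a<y<0$, where $U\le-3+C\lambda^{-13/2}$. Thus
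\begin{equation}\label{low}
\F(t^*)\le-3M_-+C\le-3m .
\end{equation}

\textsc{Step 5: the drained mass is trapped.}
Let $t^\sharp\le t_2$ be the largest time up to which the mass in $(r_1-10\lambda,r_1)$ is at most $\lambda^{5/2}$. Then $t^\sharp\ge t_0$. On $[0,t^\sharp]$ the hills at $-f_2$ and $r_1$ are dry, by Proposition~\ref{confine} and Lemma~\ref{wall}. The mass between them is therefore at most $m+2\lambda$. The Gagliardo--Nirenberg inequality gives $\int_{|y|\le2}u\lesssim(m\int\omega e)^{1/3}+1$. By \eqref{U}, \eqref{F} and \eqref{low},
\[
-3M_--Cm^{1/2}\le\F\le-3m+1\qquad\text{on }[t^*,t^\sharp].
\]
Hence $M_-\ge m-C\lambda^2$ on this interval, and the mass between $y=2$ and $r_1$ is at most $C\lambda^2$. This is smaller than $\lambda^{5/2}$, so $t^\sharp=t_2$, which is $(Q_{j+1})$. It is also smaller than $m/4$, which proves the second claim.
\end{proof}

\textsc{Conclusion.}
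Propositions~\ref{release} and~\ref{siphon} show that $(S_n)$ holds and that
\[
(S_n)\Rightarrow(Q_{n+1})\Rightarrow(S_{n+2})\Rightarrow(Q_{n+3})\Rightarrow\cdots
\]
up to the index $j_*$. Let $B=(r_{j_*},f_{j_*})$ and $\bar t=t_{j_*}$, so that $\int_B\phi_0=hm_{j_*}$.

If $j_*-n$ is even, then $(S_{j_*})$ holds, and Proposition~\ref{siphon} gives the first inequality in \eqref{osc}. If $j_*-n$ is odd, then $(Q_{j_*})$ holds. Both ends of $B$ are then dry crests until $\bar t$, so the mass in $B$ changes only by a negligible fraction. This gives the second inequality. It remains to set $\delta_k=t_{j_*-k_0-k}$, with $k_0$ even and so large that \eqref{delta} holds. \qed

\section{Proof of Theorem \ref{second}}\label{proof2}

By \eqref{bounds}, $\phi_\delta$ lies within distance $C\sqrt\delta$ of a bounded set of $H^1$, in the $L^2$ norm and uniformly on $[0,T_*]$. Its time derivative is bounded in $L^2(0,T_*;(H^1)^*)$. Every sequence $\delta\to0$ therefore has a subsequence along which $\phi_\delta$ converges in $C([0,T_*];L^2)$. A distributional limit of the whole family would thus be a limit in this space, which contradicts \eqref{osc}.

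Now take the solutions constructed in \cite{CFGP}. Since $b'(0)>0$, the entropy density is bounded on $[0,\frac14]$, and the data \eqref{datum} satisfy the hypotheses of \cite[Theorem~2.8]{CFGP}. Applying that theorem to $(\delta_{2k})$ and to $(\delta_{2k+1})$, we obtain two weak solutions of \eqref{limit} on $[0,T]$ with the same data. By \eqref{osc}, their masses in $B$ at time $\bar t$ differ by at least $\frac12\int_B\phi_0$. \qed

\appendix
\section{A technical lemma}

The following inequalities are uniform in $\delta$. For $\delta=0$ they are local variants of those of Bernis \cite{Ber}.

\begin{lemma}\label{interp}
Let $u\ge0$ be periodic and locally in $H^1$, let $w=G*u$, and let $\rho$ have centre $\bar x$ and scale $\ell\ge100\sqrt\delta$. If $|F|\le\rho(\ell^{-1}|w''|+\ell^{-2}|w'|)$, then
\begin{equation}\label{I1}
\int\rho(u+w)\Big(\frac{w''^2}{\ell^2}+\frac{w'^2}{\ell^4}+\frac{w^2}{\ell^6}\Big)+\frac{\sup\rho w^3}{\ell^5}+\int\frac u\rho\,(G*F)^2\lesssim\Theta_\rho .
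\end{equation}
Moreover,
\begin{align}
&\frac1\ell\int\rho\,(|\Pi|+e+\ell^{-2}w^2)\lesssim\Big(\Theta_\rho\int\rho u\Big)^{1/2},\label{I2}\\
&\int\rho u\,(G*F)^2\lesssim(\sup\rho w^3)^{1/3}\int\rho^{2/3}F^2\qquad\text{for every }F,\label{I3}\\
&\|w\|_{H^2(\bar x-1,\bar x+1)}^3\lesssim X_\rho+Y_\rho\qquad\text{if }\ell=1.\label{I4}
\end{align}
\end{lemma}

\begin{proof}
By scaling, let $\ell=1$. We may assume $u\not\equiv0$, so that $w>0$. Fix $x$, let $\zeta=\sech(8(\cdot-x))$ and $Q=w'^2/w$, and set
\[
a^2=\int\zeta w''^2,\quad q^2=\int\zeta Q^2,\quad v^2=\int\zeta w^2,\quad X=\int\zeta uw'''^2,\quad M=\int\zeta^{1/2}u .
\]
An integration by parts gives $q^2\le3aq+Cq^{3/2}v^{1/2}$, hence $q\lesssim a+v$. Next, insert $1=(u+\delta w'')/w$ in the first term of $a^2=-\int\zeta w'w'''-\int\zeta'w'w''$. We find
\[
a^2=-\int\zeta\frac{w'}w\,uw'''+\frac\delta2\int\Big(\zeta\frac{w'}w\Big)'w''^2-\int\zeta'w'w'' .
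\]
Since $\delta w''\le w$ and $\sqrt\delta|w'|\le w$, the middle term is at most $(\frac12+4\sqrt\delta)a^2$, and $uw'^2/w^2\le Q+|w''|$. Thus
\[
a^2\lesssim X^{1/2}(a+q)^{1/2}+a(qv)^{1/2},
\]
and so $a+q\lesssim X^{1/3}+v$. Nash's inequality for $\zeta^{1/2}w$ gives $v\lesssim M^{2/3}(v+q)^{1/3}$. Therefore $a+q+v\lesssim X^{1/3}+M$.

Let $n_2(x)$ and $n_1(x)$ be the norms of $w$ in $H^2(x-1,x+1)$ and in $C^1([x-1,x+1])$. Then $n_1\lesssim M^{1/5}n_2^{4/5}$. Integrating in $x$ against $\rho$, we obtain
\begin{equation}\label{n}
\int\rho n_2^3\lesssim X_\rho+Y_\rho,\qquad Z:=\int\rho n_1^3\lesssim Y_\rho^{1/5}(X_\rho+Y_\rho)^{4/5}.
\end{equation}
This proves \eqref{I4}. The local mass of $u$ is controlled by that of $w$. Hence $Z$ controls $\sup\rho w^3$, $\int\rho|w'|^3$ and $\int\rho(u+w)(w'^2+w^2)$. Testing $\Pi'=uw'''$ with $\rho w'$ gives
\[
\frac12\int\rho(u+w)w''^2=-\int\rho uw'w'''-\frac16\int\rho'w'^3-\int\rho'w'\Pi ,
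\]
so the left-hand side is at most $C(X_\rho Z)^{1/2}+CZ\lesssim\Theta_\rho$.

Let $G_1=e^{2|\cdot|}G$. Since $G_1\lesssim G_1*G$, we have $G_1*u\lesssim G_1*w$. For any $f$, the Cauchy--Schwarz inequality then gives
\[
\int\frac u\rho\,(G*(\rho f))^2+\int\rho u\,(G*f)^2\lesssim\int\rho\,(G_1*w)f^2 .
\]
This implies \eqref{I3}. For $f=|w''|+|w'|$, H\"older's inequality and \eqref{n} bound the right-hand side by $CZ^{1/3}(X_\rho+Y_\rho)^{2/3}\lesssim\Theta_\rho$, which completes \eqref{I1}.

Finally, $|\Pi|+e\lesssim(u+w)|w''|+w'^2$ and $\int\rho w'^2\lesssim\int\rho w(|w''|+w)$. Hence \eqref{I2} follows from \eqref{I1} and the Cauchy--Schwarz inequality.
\end{proof}

\end{document}
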